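\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[capitalize]{cleveref}
\setlist[enumerate]{label=(\arabic*),noitemsep}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{claim}
\declaretheorem[sibling=theorem]{example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Occ}{\mathsf{Occ}}
\newcommand{\out}{\mathit{out}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}
\newcommand{\dsproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.95\linewidth}
\textsc{#1}\\ \textbf{Preprocess:} #2\\ \textbf{Query:} #3\end{minipage}}\par\medskip}

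\title{Text Indexing: From Reporting to Ranking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the consecutive occurrences of a pattern can be ranked in optimal time and linear space. For a text of length $n$, we give an $\cO(n)$-space index that, given a pattern of length $m$ and an integer $k$, lists the $k$ closest pairs of consecutive occurrences, in order of distance, in $\cO(m+k)$ worst-case time. This settles a problem left open by Bille et al.~[FSTTCS 2020; Theor.\ Comput.\ Sci.\ 2022], whose indexes need either $\cO(n\log n)$ space or non-constant time per reported pair. Our starting point is a tree lemma of Bals et al.~[ESA 2026]. It implies that every suffix tree node with $s$ leaves and depth $d$ can be granted $\cO(\sqrt{s/d})$ extra words. We spend these words on pointers to compressed lists of pairs that are shared among nodes, and we let the length of the pattern pay for decoding the lists. The resulting framework supports any constant-time integer score on pairs. As applications, we obtain linear-space, optimal-time indexes for farthest pairs, non-overlapping pairs, and gap constraints with one endpoint given at query time. When both endpoints are given at query time, we obtain linear space with polylogarithmic overhead.
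\end{abstract}

\section{Introduction}

A text index is a data structure, built over a \emph{text} $T=T[1\dd n]$, that answers questions about a \emph{pattern} $P=P[1\dd m]$ without scanning $T$. The basic questions ask for the set $\Occ_T(P)$ of starting positions of $P$ in $T$, or for its size. When there are many results, one would rather \emph{rank} them and see only the best $k$. We study ranking for \emph{consecutive occurrences}: pairs $(p,q)$ with $p<q$ and $\Occ_T(P)\cap[p,q]=\{p,q\}$. The \emph{distance} of such a pair is $q-p$. Throughout, $\out$ is the number of reported pairs and $\epsilon>0$ is an arbitrarily small constant.

The suffix tree~\cite{Wei73} reports occurrences in optimal time and $\cO(n)$ space, and the same has been achieved for ranking the documents that contain a pattern~\cite{NN17}. Consecutive occurrences have been harder. Navarro and Thankachan~\cite{NT16} report those whose distance lies in a query interval $[\alpha,\beta]$ in $\cO(m+\out)$ time using $\cO(n\log n)$ space. Bille et al.~\cite{BGPRS22} introduced the problem of reporting the $k$ consecutive occurrences of smallest distance, and gave three trade-offs: $\cO(n\log n)$ space with $\cO(m+k)$ time, and $\cO(n)$ space with either $\cO(m+k^{1+\epsilon})$ or $\cO(m+k\log^{1+\epsilon}n)$ time. They left open whether linear space and optimal time can be had together. This is known when $k$ is fixed in advance~\cite{BGPRS22}, and for the related task of reporting overlapping consecutive occurrences~\cite{Rad23}. Later work has treated richer queries in $\cO(n\log n)$ space or more~\cite{AM25,AM26}.

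The obstacle is that extending a pattern by one letter can change all of its consecutive occurrences. The known optimal-time indexes therefore store $\cO(n\log n)$ pairs, in a word each. Linear space leaves a constant number of \emph{bits} for each of these pairs, and the pairs must still be produced in constant time each. We show that this is possible, even with sorted output.

\begin{restatable}{theorem}{thmclose}\label{thm:close}
For any text $T$ of length $n$, there is an $\cO(n)$-space data structure that, given a pattern $P$ of length $m$ and an integer $k\ge1$, reports the $k$ closest consecutive occurrences of $P$ (all of them, if there are fewer) in order of distance, in $\cO(m+k)$ time.
\end{restatable}

We build on an idea of Bals, Charalampopoulos, Lachish, Pissis, and Verbeek~\cite{BCLPV26}. A query spends $\cO(m)$ time reading the pattern, so it can also scan a list of $\cO(m)$ occurrences. Answers must then be stored only for patterns that occur more often than they are long, and their tree lemma shows that there are at most $n$ such patterns. Among other things, they count consecutive occurrences in this way for an interval $[\alpha,\beta]$ fixed in advance. Their framework does not directly give ranking, since it stores a whole answer per frequent pattern, and our answers can be as long as the list of occurrences.

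We use their idea in a graded form. The tree lemma lets a node with $s$ leaves and depth $d$ store $\cO(\sqrt{s/d})$ words. This is too little for its answers, but it is enough for \emph{pointers} to the blocks of pairs that contain them, as long as we ignore block sizes below about $d$. We may ignore those sizes, because the pattern has length at least $d$ and so pays for decoding a block of size $\cO(d)$. Blocks are shared among the nodes of a path. Each is stored as a set of suffix array entries with a few bits of \emph{advice} per entry, from which its pairs are rebuilt and sorted in linear time. Nothing here depends on how pairs are scored, so we prove the following general statement.

\begin{restatable}[Algorithmic Framework]{theorem}{thmframework}\label{thm:framework}
Let $T$ be a text of length $n$. Let $f$ assign a non-negative $\cO(\log n)$-bit integer to every pair of positions, and suppose that $f$ can be evaluated in $\cO(1)$ time using $w_f$ words. There is an $\cO(n+w_f)$-space data structure that, given a pattern $P$ of length $m$ and an integer $k\ge1$, reports the $k$ consecutive occurrences of $P$ with the smallest $f$-values (all of them, if there are fewer) in order of $f$-value, in $\cO(m+k)$ time.
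\end{restatable}

The data structure is deterministic and can be built in $\cO(n\log^2n\log\log n)$ time. As applications, we obtain linear space and optimal time for the other problems of~\cite{BGPRS22}: the $k$ farthest pairs, all non-overlapping pairs, and all pairs with distance in $[\alpha,\beta]$ when one of $\alpha,\beta$ is fixed in advance. We also count the pairs of distance at most a query threshold, up to a factor of $1+\epsilon$, in $\cO(m)$ time.

When both $\alpha$ and $\beta$ are given at query time, we reach linear space but not optimal time. We are not aware of an earlier $o(n\log n)$-space index for this problem with polylogarithmic overhead.

\begin{restatable}{theorem}{thminterval}\label{thm:interval}
For any text $T$ of length $n$, there is an $\cO(n)$-space data structure that, given a pattern $P$ of length $m$ and an interval $[\alpha,\beta]$, counts the consecutive occurrences of $P$ with distance in $[\alpha,\beta]$ in $\cO(m+\log^{2+\epsilon}n)$ time, and reports them in $\cO(m+(1+\out)\log^{2+\epsilon}n)$ time.
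\end{restatable}

Whether this last problem admits $\cO(m+\out)$ time in $o(n\log n)$ space remains open.

Several of our ingredients have precedents. Following the lifetimes of pairs along paths of the suffix tree is due to~\cite{NT16,BGPRS22}. Hierarchies of doubly exponential scales with short local labels appear in~\cite{BFGL09,BGPRS22}. Pissis and Thankachan~\cite{PT26} combine the idea of~\cite{BCLPV26} with compressed encodings along heavy paths in order to store counts in few bits. We credit the remaining tools where we use them.

\paragraph{Paper organization.} \Cref{sec:lemmas} proves the combinatorial lemmas behind our space bounds. \Cref{sec:framework} proves \cref{thm:framework}, and \cref{sec:applications} derives \cref{thm:close} and the other applications. \Cref{sec:interval} proves \cref{thm:interval}. \Cref{sec:construction} gives the construction algorithm for the framework.

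\section{The Combinatorial Lemmas}\label{sec:lemmas}

We use the word RAM with $\Theta(\log n)$-bit words, and treat letters and all other $\cO(\log n)$-bit integers as fitting in a word. Space is measured in words unless we say bits. Logarithms are binary.

Consider the suffix tree of $T\$$, where $\$$ is a new letter. It has $L=n+1$ leaves, which we number $1,\dots,L$ from left to right, and fewer than $2L$ nodes. Let $A[x]$ be the starting position of the suffix at leaf $x$. For a node $v$, let $I(v)$ be the interval of leaves below $v$, let $s(v)=|I(v)|$, and let $d(v)$ be the number of edges on the path from the root to $v$. Let $\Occ(v)=\{A[x]:x\in I(v)\}$, and let $C(v)$ be the set of the $s(v)-1$ pairs $(p,q)$, $p<q$, that are adjacent in the sorted order of $\Occ(v)$.

The \emph{locus} of a non-empty pattern $P$ that occurs in $T$ is the highest node $v$ whose path label starts with $P$. It satisfies $1\le d(v)\le m$, and $C(v)$ is the set of consecutive occurrences of $P$.

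We start with the tree lemma of Bals et al., and recall their argument.

\begin{lemma}[{\cite[Lemma 5.1]{BCLPV26}}]\label{lem:tree}
For every integer $\tau\ge1$, at most $L/\tau$ non-root nodes $v$ satisfy $s(v)>\tau\cdot d(v)$.
\end{lemma}
\begin{proof}
Give each such node $v$ the $\tau$ leaves that have ranks $\tau(d(v)-1)+1,\dots,\tau d(v)$ within $I(v)$. If $u$ is a proper ancestor of $v$, then the leaves given to $v$ have rank greater than $\tau(d(v)-1)\ge\tau d(u)$ within $I(u)$. If neither is an ancestor of the other, then $I(u)\cap I(v)=\emptyset$. Hence no leaf is given twice.
\end{proof}

Summing over thresholds gives every node a budget.

\begin{lemma}\label{lem:budget}
The sum of $\sqrt{s(v)/d(v)}$ over all non-root nodes $v$ is less than $7L$.
\end{lemma}
\begin{proof}
The nodes with $s(v)\le d(v)$ contribute less than $2L$. For $j\ge0$, at most $L/2^j$ nodes satisfy $2^j<s(v)/d(v)\le2^{j+1}$, by \cref{lem:tree}. These contribute at most $\sum_{j\ge0}2^{(j+1)/2}L/2^j<5L$ in total.
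\end{proof}

Our second budget is for paths. The \emph{rank} of a node $v$ is $\lfloor\log s(v)\rfloor+1$. Let $R=\Theta(\log n)$ be the rank of the root. At most one child of a node has the same rank as the node. The internal nodes are thus partitioned into maximal downward paths of equal rank, which we call \emph{bands}. For a band $\pi=(v_1,\dots,v_t)$ of rank $r$, we write
\[
S=2^r,\qquad c_0=s(v_1),\qquad c_i=s(v_i)-s(v_{i+1})\quad(1\le i<t),\qquad
H(\pi)=\sum_{i=0}^{t-1}c_i\log\frac{2S}{c_i}.
\]
Note that $S/2\le c_0<S$, that every $c_i$ is positive, and that $\sum_{i\ge1}c_i<S/2$. Finally, for $1\le j\le R$, let
\[
\omega(j)=\log(2R/j)\ge1 .
\]

\begin{lemma}\label{lem:entropy}
If $r_\pi$ denotes the rank of band $\pi$, then $\sum_\pi\omega(r_\pi)H(\pi)\le15LR$.
\end{lemma}
\begin{proof}
Fix a band of rank $r$ and a leaf $x\in I(v_1)$. Let $r'<r$ be the rank of the first node after the band on the path from $v_1$ to $x$. We split the term $c_i\log(2S/c_i)$ equally among the $c_i$ leaves that it counts. The leaf $x$ receives at most $2$ from the term $i=0$. It is counted by at most one term $i\ge1$. In that case it lies below a child of $v_i$ of rank $r'$ other than $v_{i+1}$, so $c_i\ge2^{r'-1}$, and it receives at most $r-r'+2$. In total, $x$ receives at most $5(r-r')$.

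As $\omega$ is decreasing, $\omega(r)(r-r')\le\sum_{j=r'+1}^{r}\omega(j)$. For a fixed leaf $x$, the intervals $(r',r]$ of the bands above $x$ are disjoint. So the weighted amount that $x$ receives from all bands is at most
\[
5\sum_{j=1}^{R}\omega(j)=5\Bigl(R+\log\frac{R^R}{R!}\Bigr)\le15R.\qedhere
\]
\end{proof}

We also need to know how pairs evolve along a band. Let $Y(\pi)=C(v_1)\cup\dots\cup C(v_t)$.

\begin{lemma}\label{lem:pairs}
Every band $\pi=(v_1,\dots,v_t)$ has the following properties.
\begin{enumerate}
\item $|C(v_i)\setminus C(v_{i+1})|\le2c_i$ and $|C(v_{i+1})\setminus C(v_i)|\le c_i$ for $1\le i<t$.
\item For $y=(p,q)\in Y(\pi)$, the indices $i$ with $y\in C(v_i)$ form an interval $[\first(y),\last(y)]$. If $i=\first(y)>1$, then some position of $\Occ(v_{i-1})\setminus\Occ(v_i)$ lies strictly between $p$ and $q$.
\item No two pairs $(p,q),(p',q')\in Y(\pi)$ satisfy $p<p'<q<q'$.
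\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set $\Occ(v_{i+1})$ arises from $\Occ(v_i)$ by $c_i$ deletions. Each destroys at most two pairs and creates at most one.

(2) The sets $\Occ(v_i)$ shrink as $i$ grows. Hence $p$ and $q$ are both present for a prefix of the indices, and nothing lies between them for a suffix of the indices. At index $\first(y)-1$ both are present, so something lies between them, and it is absent at index $\first(y)$.

(3) Suppose that $(p,q)\in C(v_i)$ and $(p',q')\in C(v_j)$ satisfy the inequalities. If $i\le j$, then $p'\in\Occ(v_i)$ separates $p$ from $q$. Otherwise, $q\in\Occ(v_j)$ separates $p'$ from $q'$.
\end{proof}

For each $y\in Y(\pi)$ with $\first(y)>1$, we fix one position as in~(2) and call it the \emph{blocker} of $y$.

\section{Algorithmic Framework}\label{sec:framework}

Fix a score $f$ as in \cref{thm:framework}, and extend it by $f(p,n+1)=0$. The \emph{key} of a pair $(p,q)$ is the triple $(f(p,q),p,q)$, read as an $\cO(\log n)$-bit integer. We order pairs by their keys. We use two known data structures.

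\begin{lemma}[\cite{Ruz08}]\label{lem:dict}
For any $N$ one-word keys, a dictionary of $\cO(N)$ words with $\cO(1)$-time look-ups can be built deterministically in $\cO(N(\log\log N)^2)$ time.
\end{lemma}

\begin{lemma}[\cite{PT14}]\label{lem:fusion}
A set of $N\le\log^{\cO(1)}n$ one-word integers can be maintained in $\cO(N)$ words with $\cO(1)$-time insertion, rank, and select. In particular, it can be sorted in $\cO(N)$ time.
\end{lemma}

\subsection{Sorting with Advice}

Queries will have to sort sequences that are known during preprocessing. Storing the sorting permutations would take too much space, so we store a shorter hint. Recording a prefix length for each key is an idea from monotone minimal perfect hashing~\cite{BBPV09}. We count this length in digits of $b$ bits, which reduces its cost to the weight $\omega(b)$ of \cref{lem:entropy}.

\begin{lemma}\label{lem:advice}
Let $1\le b\le R$ be an integer. Every sequence of $\cO(2^b)$ distinct $\cO(\log n)$-bit integers has an \emph{advice} string of $\cO(2^b\omega(b))$ bits such that, given the sequence and its advice, we can sort the sequence in $\cO(2^b)$ time.
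\end{lemma}
\begin{proof}
If $2^b\le R^4$, the advice is the sorting permutation, with $\cO(b)$ bits per integer. This is within the bound, since $b\le4\log R$ and $\omega(b)\ge\max\{1,\log(R/(2\log R))\}$.

Now let $2^b>R^4$. Write the integers as strings of $D=\cO(R/b)$ digits in base $2^b$. An integer is a \emph{splitter} if its rank in sorted order is a multiple of $R^2$. The uncompacted trie of the splitters has $\cO(1+D2^b/R^2)=\cO(2^b/R)$ nodes. The advice has two parts. The first is this trie, with numbered nodes and sorted children, together with a dictionary that maps the string of each node to its number (\cref{lem:dict}). It takes $\cO(2^b/R)$ words, that is, $\cO(2^b)$ bits. The second lists, for each integer in input order, the length of its longest prefix that is in the trie. It takes $\cO(\log(D+1))=\cO(\omega(b))$ bits per integer.

To sort, we first look up the node $u(x)$ of the recorded prefix of each integer $x$. If $x$ is a splitter, then $u(x)$ is its leaf. Otherwise, let $a(x)$ be the next digit of $x$, which labels no edge leaving $u(x)$. We radix sort the non-splitters by the $\cO(b)$-bit values $(u(x),a(x))$ in $\cO(2^b)$ time. We then traverse the trie depth first. At each node $u$, we interleave the visits to its children with the non-splitters $x$ that have $u(x)=u$, in order of digits.

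The resulting order is correct except among integers that share the value $(u(x),a(x))$, and no splitter lies between two such integers. Thus the splitters cut the result into correctly ordered groups of fewer than $R^2$ integers. We sort each group in linear time by \cref{lem:fusion}.
\end{proof}

\subsection{Shared Blocks}

The next lemma covers a slowly changing ordered set with few small blocks. Its construction is that of the leaf level of a multiversion B-tree~\cite{BGOSW96}. We include a proof of the form that we need.

\begin{lemma}\label{lem:blocks}
Let $X_1,\dots,X_t$ be finite subsets of a totally ordered universe, let $\Delta=|X_1|+\sum_{i<t}|X_i\triangle X_{i+1}|$, and let $B\ge1$ be an integer. There is a family of at most $1+5\Delta/B$ subsets of $\bigcup_iX_i$, called \emph{blocks}, each of size at most $5B$, such that every $X_i$ has a list $Q_1,\dots,Q_\ell$ of blocks with the following properties.
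\begin{enumerate}
\item $X_i\subseteq Q_1\cup\dots\cup Q_\ell$.
\item If $j<j'$, then all elements of $Q_j$ are smaller than all elements of $Q_{j'}$.
\item If $\ell\ge2$, then each $Q_j$ contains at least $B$ elements of $X_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Starting from the empty set, we pass through $X_1,\dots,X_t$ by $\Delta$ single insertions and deletions. We maintain a partition of the universe into intervals, called \emph{cells}, starting with one cell. The invariant is that a cell, when created, holds at most $4B$ current elements, and at least $2B$ unless it is the only cell.

As soon as $B$ updates have fallen into a cell since its creation, we retire it, together with one adjacent cell if there is one. If we retire two cells, they hold between $2B$ and $10B$ current elements together. If we retire the only cell, it holds at most $5B$. Let $g$ be this number. If $g<2B$, we create one new cell for the whole universe. Otherwise, we cut the retired interval into $\lfloor g/(2B)\rfloor\le5$ new cells, each holding between $2B$ and $4B$ current elements. This keeps the invariant. Each update falls into one cell, so there are at most $\Delta/B$ such events and at most $1+5\Delta/B$ cells overall.

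The block of a cell consists of the elements of its interval that are current at some moment of its life. There are at most $4B+B$ of them. The list of $X_i$ consists of the blocks of the cells that exist once $X_i$ has been reached, from left to right. Properties (1) and (2) are immediate. If there are at least two cells, each was created with at least $2B$ elements and has received fewer than $B$ updates, which gives (3).
\end{proof}

We now store a block of pairs. The cost per pair depends on the logarithm of the \emph{ratio} between the size of the band and the size of the block.

\begin{lemma}\label{lem:encode}
Let $\pi=(v_1,\dots,v_t)$ be a band of rank $r$, let $1\le e\le r$ be an integer, and let $B=2^{r-e}$. Any $Q\subseteq Y(\pi)$ with $|Q|\le5B$ can be stored in $\cO(B\cdot e\cdot\omega(r))$ bits so that, given $I(v_1)$, $I(v)$ for a node $v$ of $\pi$, and access to $A$ and $f$, we can list $Q\cap C(v)$ in key order in $\cO(B)$ time.
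\end{lemma}
\begin{proof}
Let $E\subseteq I(v_1)$ be the set of leaves $x$ such that $A[x]$ is an endpoint or the blocker of a pair in $Q$. Then $|E|\le15B$. We use Elias's $\gamma$-code~\cite{Eli75}, which writes an integer $g\ge1$ in at most $2\log g+1$ bits and can be decoded in $\cO(1)$ time. The encoding has three parts, each preceded by its length.

\step{The leaves.} We write the differences between successive elements of $E$, starting from $\min I(v_1)-1$. They sum to less than $S$, so by concavity they take at most $|E|(2\log(S/|E|)+1)$ bits. We have $\log(S/|E|)=e+\log(B/|E|)$ and $|E|\log(B/|E|)\le B$, so this is $\cO(Be)$.

\step{The pairs.} For each position $z=A[x]$ with $x\in E$, in increasing order of $z$, we write in unary how many pairs of $Q$ end at $z$ and how many start at $z$. This takes $\cO(B)$ bits. Given the sorted positions, a scan with a stack recovers $Q$. At $z$, we pop one entry $p$ for each pair that ends at $z$ and output $(p,z)$. We then push $z$ once for each pair that starts at $z$. To see that this is correct, let $(p,z)\in Q$, and let $(p',q')\in Q$ satisfy $p'<z<q'$. \Cref{lem:pairs}(3) gives $p'\le p$. So the left endpoints of the pairs that end at $z$ are the topmost values on the stack.

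\step{The orders.} We store advice for sorting two sequences: the values $A[x]$ for $x\in E$ in leaf order, and the keys of the pairs in the order in which the scan outputs them. If $e\ge r/2$, we store the two permutations, using $\cO(r-e+1)=\cO(e)$ bits per item. Otherwise, we apply \cref{lem:advice} with $b=r-e>r/2$. Then $\omega(b)\le\omega(r)+1\le2\omega(r)$, so the advice takes $\cO(B\omega(r))$ bits.

\step{Decoding.} We read $E$, look up and sort its positions, recover $Q$, evaluate the keys, and sort $Q$. All this takes $\cO(B)$ time. It remains to select the pairs of $C(v)$. Mark the positions $A[x]$ with $x\in E\cap I(v)$. We claim that $y=(p,q)\in Q$ belongs to $C(v)$ if and only if $p$ and $q$ are marked and no marked position lies strictly between them.

The condition is clearly necessary. Conversely, suppose that it holds, and let $v=v_i$. Then $p,q\in\Occ(v_i)$. If $i<\first(y)$, the blocker of $y$ would belong to $\Occ(v_i)$ and would be marked. Hence $i\ge\first(y)$, so no position of $\Occ(v_i)$ lies between $p$ and $q$, and $y\in C(v)$. With prefix sums of the marks in position order, we test each pair in $\cO(1)$ time.
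\end{proof}

\subsection{The Index}

\thmframework*
\begin{proof}
We store the suffix tree, with \cref{lem:dict} on the outgoing edges of each node, the array $A$, and the data for $f$. Each internal node $v$ stores $I(v)$, the rank of its band, and the interval of the top node of its band. The rest of the index is built separately for each band $\pi=(v_1,\dots,v_t)$ of rank $r$.

\step{Levels and blocks.} Define
\[
e_0=0,\qquad e_{h+1}=\min\{r,\lfloor3e_h/2\rfloor+1\},\qquad K_h=2^{r-e_h},\qquad B_h=K_{h+1}.
\]
The \emph{levels} of $\pi$ are the indices $h$ with $e_h<r$. We have $K_0=S$, the last level has $B_h=1$, and every level satisfies
\begin{equation}\label{eq:ratio}
2\le K_h/B_h\le2^{e_h/2+1}=2\sqrt{S/K_h}.
\end{equation}
For each level $h$, let $X_i$ be the set of the $K_h$ smallest pairs of $C(v_i)$, or all of $C(v_i)$ if it has fewer. We apply \cref{lem:blocks} to $X_1,\dots,X_t$ with $B=B_h$, and encode every block by \cref{lem:encode} with $e=e_{h+1}$. The encodings from all bands are concatenated into one bit array.

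\step{Directories.} Each non-root node $v=v_i$ has a \emph{directory}. It has an entry for level $0$ and for every level $h$ with $K_h\ge d(v)$. The entry holds $e_h$ and the addresses of the blocks in the list of $X_i$ at that level.

\step{Queries.} We find the locus of $P$ in $\cO(m)$ time. If it does not exist or is a leaf, the answer is empty. Otherwise, let it be $v=v_i$, and replace $k$ by $\min\{k,s(v)-1\}<K_0$. We scan the directory of $v$ by increasing $K_h$ and stop at the first level $h$ with $K_h\ge k$. The values $K_h$ are distinct powers of two, so this takes $\cO(1+\log k)$ time. We have
\begin{equation}\label{eq:pay}
B_h\le\max\{k,d(v)\}\le\max\{k,m\}.
\end{equation}
Indeed, if $h$ is the last level, then $B_h=1$. If not, then level $h+1$ was either passed over in the scan, so that $K_{h+1}<k$, or is missing from the directory, so that $K_{h+1}<d(v)$.

We take the first $\lceil k/B_h\rceil$ blocks of the list, or all of them if there are no more. For each such block $Q$ in turn, we list $Q\cap C(v)$ by \cref{lem:encode}, and we output the first $k$ pairs obtained. By \eqref{eq:pay}, this takes $\cO(k+B_h)=\cO(m+k)$ time.

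By \cref{lem:blocks}(2), the listed pairs form an increasing sequence of elements of $C(v)$. By \cref{lem:blocks}(1)--(3) and $|X_i|\ge k$, they include the $k$ smallest elements of $X_i$. These are the $k$ smallest elements of $C(v)$, so the output is correct.

\step{Size of the blocks.} Fix a level $h$, and let $M_h=\sum_{i=0}^{t-1}\min\{c_i,K_h\}$. One insertion into or deletion from a set changes its $K_h$ smallest elements by a symmetric difference of size at most two. \Cref{lem:pairs}(1) thus gives $|X_i\triangle X_{i+1}|\le\min\{6c_i,2K_h\}$. Also $|X_1|\le\min\{c_0,K_h\}$, so $\Delta\le6M_h$. Since $c_0\ge S/2$, we have $M_h\ge K_h/2\ge B_h$. Hence the level has at most $31M_h/B_h$ blocks, each of $\cO(B_he_{h+1}\omega(r))$ bits. As $e_{h+1}\le2(e_h+1)$, the number of bits in all blocks of $\pi$ is
\begin{equation}\label{eq:band}
\cO\Bigl(\omega(r)\sum_{i=0}^{t-1}\sum_h(e_h+1)\min\{c_i,K_h\}\Bigr).
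\end{equation}

\begin{claim}\label{claim:levels}
For $1\le c\le S$, we have $\sum_h(e_h+1)\min\{c,K_h\}=\cO(c\log(2S/c))$.
\end{claim}
\begin{proof}[Proof of the claim]
Let $\lambda=\log(S/c)$. From one level to the next, $e_h+1$ grows by a factor of at least $3/2$. So the levels with $e_h\le\lambda$ contribute at most $3c(\lambda+1)$. For the other levels, $K_h=c\,2^{\lambda-e_h}$, and the $e_h$ are distinct integers greater than $\lambda$. They contribute at most $c\sum_{j\ge0}(\lambda+j+2)2^{-j}=c(2\lambda+6)$.
\end{proof}

By \cref{claim:levels}, the quantity \eqref{eq:band} is $\cO(\omega(r)H(\pi))$. By \cref{lem:entropy}, the whole bit array has $\cO(LR)=\cO(n\log n)$ bits. It thus takes $\cO(n)$ words, and an address fits in one word.

\step{Size of the directories.} By \cref{lem:blocks}(3) and \eqref{eq:ratio}, a list at level $h$ has at most $K_h/B_h\le2\sqrt{S/K_h}$ blocks. This is $2$ for level $0$. For the other levels in the directory of $v$, the values $K_h$ are distinct powers of two that are at least $d(v)$, so the bounds form a geometric series. As $S\le2s(v)$, the directory takes $\cO(1+\sqrt{s(v)/d(v)})$ words. By \cref{lem:budget}, all directories together take $\cO(n)$ words.
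\end{proof}

\section{Applications}\label{sec:applications}

We now choose the score in \cref{thm:framework} to solve the problems of Bille et al.~\cite{BGPRS22}, and then give two further uses.

\subsection{Closest and Farthest Consecutive Occurrences}

\dsproblem{Top-$k$ Close Consecutive Occurrences}
{A text $T$ of length $n$.}
{Given a pattern $P$ of length $m$ and an integer $k\ge1$, report the $k$ consecutive occurrences of $P$ of smallest distance.}

\thmclose*
\begin{proof}
Apply \cref{thm:framework} with $f(p,q)=q-p$.
\end{proof}

The score $f(p,q)=n-(q-p)$ gives the same bounds for the $k$ farthest consecutive occurrences.

\subsection{Gap Constraints with One Free Endpoint}

\dsproblem{Half-Fixed Gap Reporting}
{A text $T$ of length $n$ and one endpoint of an interval $[\alpha,\beta]\subseteq[1,n]$.}
{Given a pattern $P$ of length $m$ and the other endpoint, report the consecutive occurrences of $P$ with distance in $[\alpha,\beta]$.}

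\begin{theorem}\label{thm:half}
There is an $\cO(n)$-space data structure for \textsc{Half-Fixed Gap Reporting} with $\cO(m+\out)$ query time.
\end{theorem}
\begin{proof}
If $\alpha$ is fixed, let $f(p,q)=q-p$ when $q-p\ge\alpha$. If $\beta$ is fixed, let $f(p,q)=n-(q-p)$ when $q-p\le\beta$. In both cases, give all other pairs the score $2n$. For every query, the pairs to be reported then precede all other consecutive occurrences of $P$ in key order.

We query \cref{thm:framework} with $k=m,2m,4m,\dots$, and stop once fewer than $k$ of the returned pairs have distance in $[\alpha,\beta]$. The last round contains the whole answer and has $k\le\max\{m,2\cdot\out\}$. Each round takes $\cO(k)$ time, so the total is $\cO(m+\out)$.
\end{proof}

Fixing $\beta=n$ and querying with $\alpha=m$ reports all non-overlapping consecutive occurrences in optimal time.

\subsection{More Applications}

\begin{example}[Weighted Gaps]
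Suppose that every position of $T$ has a non-negative $\cO(\log n)$-bit integer weight, such as a utility or a time increment. Let $f(p,q)$ be the total weight of the positions in $[p,q)$. Prefix sums give $w_f=\cO(n)$, so the $k$ lightest gaps between consecutive occurrences can be reported in $\cO(m+k)$ time and $\cO(n)$ space.
\end{example}

\begin{example}[Approximate Counting]
Given $P$ and $\beta$ at query time, let $c$ be the number of consecutive occurrences of $P$ with distance at most $\beta$. In $\cO(n)$ space and $\cO(m)$ time, we can return $\tilde c$ with $\tilde c\le c\le(1+\epsilon)\tilde c$.

For a non-root node $v$, let $k_0=d(v)$ and $k_{j+1}=\lceil(1+\epsilon)k_j\rceil$. For every $k_j<s(v)$, store the $k_j$th smallest distance $g_j$ in $C(v)$ using \cref{lem:fusion}, keeping the largest $j$ among equal values. These are $\cO(\log n)$ values per node. They also number $\cO(1+\sqrt{s(v)/d(v)})$, so they take $\cO(n)$ space by \cref{lem:budget}. At the locus of $P$, find the largest $j$ with $g_j\le\beta$ and return $k_j$. This is correct because $k_j\le c\le k_{j+1}-1<(1+\epsilon)k_j$. If there is no such $j$, then $c<d(v)\le m$, and \cref{thm:close} with $k=m$ gives $c$ exactly.
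\end{example}

\section{Arbitrary Gap Intervals in Linear Space}\label{sec:interval}

If both endpoints are free, a query can ask for a few pairs from the middle of the distance order, and large blocks no longer help. We instead recompute pairs from short names, and find the names by inverting a permutation. Function inversion has been used to save space in other text indexes~\cite{BGLPRS24,BBM26}. We rely on the following results.

\begin{lemma}\label{lem:tools}
The following hold.
\begin{enumerate}
\item \textup{\cite{NN12}} With $\cO(n)$ words, given an interval $I$ and a value $z$, we can find the predecessor and the successor of $z$ in $\{A[x]:x\in I\}$ in $\cO(\log^\epsilon n)$ time.
\item \textup{\cite{HT01}} Any set of $N$ one-word integers has a bijection onto $[1,N]$ that takes $\cO(N+\log n)$ bits and can be evaluated in $\cO(1)$ time.
\item \textup{\cite{Hel80,MRRR12}} For a permutation $\sigma$ of $[1,N]$ and an integer $\tau\ge1$, there is an index of $\cO(N+(N/\tau)\log N)$ bits with which $\sigma^{-1}(j)$ can be found using $\cO(\tau)$ time and $\cO(\tau)$ evaluations of $\sigma$.
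\item \textup{\cite{GM59}} For positive weights $w_1,\dots,w_t$ with sum $W$, there is a binary tree with $\cO(t)$ nodes whose $j$th leaf from the left has depth at most $\log(W/w_j)+2$, for all $j\in[1,t]$.
\end{enumerate}
\end{lemma}

We also use constant-time rank and select on bit vectors in linear bit space~\cite{Cla96}, constant-time lowest common ancestors~\cite{BF00}, and $\cO(\log\log n)$-time predecessor search in linear space~\cite{Wil83}. \Cref{lem:tools}(1) and the lowest common ancestor structure are built once for the whole tree, and every node points to the next node of its band.

Fix a band $\pi=(v_1,\dots,v_t)$. Let $y_1,\dots,y_N$ be the pairs of $Y(\pi)$, ordered by distance and then by left endpoint. By \cref{lem:pairs}(1), $N\le\sum_{i=0}^{t-1}c_i<2S$.

\begin{lemma}\label{lem:access}
With $\cO(S+\log n)$ bits for $\pi$, we can do each of the following in $\cO(\log^{2+\epsilon}n)$ time: given $j$, return $y_j$; given $g$, return the number of pairs in $Y(\pi)$ of distance at most $g$.
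\end{lemma}
\begin{proof}
We give each $y=(p,q)\in Y(\pi)$ a name in $I(v_1)\times\{0,1\}$. If $\first(y)=1$, the name is $(x,0)$, where $A[x]=p$. Otherwise it is $(x,1)$, where $A[x]$ is the blocker of $y$.

A pair can be recovered from its name in $\cO(\log^\epsilon n)$ time by \cref{lem:tools}(1). In the first case, $q$ is the successor of $A[x]$ in $\Occ(v_1)$. In the second case, let $i=\first(y)$. Then $x\in I(v_{i-1})\setminus I(v_i)$, so $v_{i-1}$ is the lowest common ancestor of $x$ and $v_t$, and $p$ and $q$ are the predecessor and the successor of $A[x]$ in $\Occ(v_i)$. In particular, names are distinct. A bit vector of length $2c_0$ marks the names in use, and rank and select convert between names and \emph{identifiers} in $[1,N]$.

Cut $y_1,\dots,y_N$ into \emph{buckets} of $R$ successive pairs, where the last bucket may be smaller. We store the first pair of every bucket in a predecessor structure. For the $a$th bucket, we also store a bijection $\phi_a$ on the identifiers of its pairs, by \cref{lem:tools}(2). This takes $\cO(\log n)$ bits per bucket. If the pair with identifier $z$ lies in bucket $a$, define
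\[
\sigma(z)=(a-1)R+\phi_a(z).
\]
Then $\sigma$ is a permutation of $[1,N]$. We evaluate it in $\cO(\log^\epsilon n)$ time by recovering the pair and searching for its bucket. We add the index of \cref{lem:tools}(3) with $\tau=R$, which takes $\cO(S)$ bits.

To list a bucket, we invert $\sigma$ on its at most $R$ values, recover the pairs, and sort them. This takes $\cO(R^2\log^\epsilon n)$ time. The first query lists bucket $\lceil j/R\rceil$. The second lists the last bucket whose first pair has distance at most $g$, and returns $0$ if there is none.
\end{proof}

\begin{lemma}\label{lem:alive}
With $\cO(H(\pi)+t\log n)$ bits for $\pi$, given $i$ and $j\le j'$, we can count the pairs among $y_j,\dots,y_{j'}$ that belong to $C(v_i)$ in $\cO(\log n)$ time.
\end{lemma}
\begin{proof}
By \cref{lem:pairs}(2), the count is the number of these pairs with $\first(y)\le i$ minus the number with $\last(y)<i$. We store the sequences $(\first(y_j))_j$ and $(\last(y_j))_j$ in wavelet trees~\cite{GGV03} with suitable shapes.

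By \cref{lem:pairs}(1), a value $a$ occurs at most $c_{a-1}$ times in the first sequence. In the second, it occurs at most $2c_a$ times if $a<t$, and at most $c_0$ times if $a=t$. In each case we can thus assign the weights $c_0,\dots,c_{t-1}$ bijectively to the values $1,\dots,t$ so that a value of weight $c$ occurs at most $2c$ times. The weights sum to less than $2S$, so \cref{lem:tools}(4) gives a shape in which a value of weight $c$ has depth at most $\log(2S/c)+2\le3\log(2S/c)$.

Each internal node of the shape stores a bit vector with rank support that tells, for every sequence entry whose value lies below the node, which child the value lies under. This takes $\cO(H(\pi))$ bits in total, plus $\cO(1)$ words per node. As the leaves are in increasing order, one descent counts the entries of a range that are below a threshold. The height is $\cO(\log n)$.
\end{proof}

\thminterval*
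\begin{proof}
We apply \cref{lem:access,lem:alive} to every band. We have $S\le2H(\pi)$, and the lengths $t$ of the bands sum to less than $L$. By \cref{lem:entropy}, the total size is $\cO(n\log n)$ bits.

As before, we may assume that the locus of $P$ is an internal node $v_i$ of a band $\pi$. \Cref{lem:access} gives the range of indices $j$ for which $y_j$ has distance in $[\alpha,\beta]$, and \cref{lem:alive} gives the count. To report, we repeatedly find the next index $j$ of the range with $y_j\in C(v_i)$, by binary search with \cref{lem:alive} in $\cO(\log^2n)$ time, and retrieve $y_j$ by \cref{lem:access}.
\end{proof}

\section{Efficient Construction Algorithm}\label{sec:construction}

\begin{theorem}
Given the data for evaluating $f$, the data structure of \cref{thm:framework} can be built deterministically in $\cO(n\log^2n\log\log n)$ time.
\end{theorem}
\begin{proof}
The suffix tree, its dictionaries, the array $A$ with its inverse, and the bands take $\cO(n\log n)$ time. We show that one level $h$ of one band takes $\cO(S\log n)$ time, apart from writing the directories.

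We keep $\Occ(v_1)$ in a balanced search tree, and $C(v_1)$ in a balanced search tree ordered by key with subtree sizes. Going down the band, we delete the positions of $\Occ(v_i)\setminus\Occ(v_{i+1})$ one at a time. Each deletion causes $\cO(1)$ changes to the set of pairs and to its $K_h$ smallest elements, which we find in $\cO(\log n)$ time. When a deletion creates a pair, we record the deleted position as its blocker. After cancelling opposite changes within each step $i$, we have the sets $X_i\triangle X_{i+1}$.

We then run the process in the proof of \cref{lem:blocks}, with the cells in a search tree and in a linked list. It has $\Delta=\cO(S)$ updates, each taking $\cO(\log n)$ time, and at most $\Delta/B_h$ retirements, each taking $\cO(B_h\log n)$ time. Directory entries are copied from the linked list in $\cO(1)$ time per address. Each of the $\cO(S/B_h)$ blocks is encoded in $\cO(B_h\log n)$ time: we sort its positions and keys by comparisons, build the tries and dictionaries of \cref{lem:advice}, and get each prefix length from the two neighboring splitters.

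A band has $\cO(\log\log n)$ levels. Each leaf lies below at most $R$ bands, so the values $S\le2c_0$ sum to $\cO(n\log n)$ over all bands. The directories hold $\cO(n)$ addresses in total, and the bound follows.
\end{proof}

\end{document}
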